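# Minimizing movements with nonlinear mobility converge to entropy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlocal interaction systems with a saturating mobility are formally gradient flows for the transport distances of Dolbeault–Nazaret–Savaré and Lisini–Marigonda. They are also conservation laws with many weak solutions. We prove that the minimizing movement (JKO) scheme is strongly compact in $L^1$ and that all its limits are Kružkov entropy solutions. This holds in every dimension, for any number of species, for every exponent $1<p<\infty$, and for rough data. For $p=2$ it includes Coulomb interactions of either sign. For BV data we obtain an error bound of order $\tau^{1/4}$. We also show that upwind gradient flows on graphs converge to entropy solutions of the same system.

## 1. Introduction

Fix $1<p<\infty$ and $q=p/(p-1)$. We study the following system for $\rho=(\rho_1,\dots,\rho_N)$ on $\mathbb R^d$:
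$$
\partial_t\rho_i+\operatorname{div}\big(m_i(\rho_i)\,b_i[\rho]\big)=0,\qquad b_i[\rho]=-|\nabla\Phi_i|^{q-2}\nabla\Phi_i,\qquad \Phi_i[\rho]=V_i+\sum_kK_{ik}*\rho_k. \tag{1}
$$
Throughout, each mobility $m_i\in C^1([0,1])$ is strictly concave and vanishes at $0$ and $1$. The model case is $m(r)=r(1-r)$. We assume $K_{ik}(x)=K_{ki}(-x)$, so that $\Phi_i$ is the first variation of
$$
\mathcal E(\rho)=\sum_i\int V_i\rho_i+\frac12\sum_{i,k}\int (K_{ik}*\rho_k)\,\rho_i .
$$

Let $\mathcal D$ be the set of densities in $L^1(\mathbb R^d;[0,1])$ with finite first moment. For a mobility $m$ put
$$L(r,j)=\frac{|j|^p}{p\,m(r)^{p-1}},$$
with $0/0=0$, and $L=\infty$ for $r\notin[0,1]$. A *path* is a distributional solution $(\rho,j)$ of $\partial_t\rho+\operatorname{div}j=0$ with $\rho$ weak-$*$ continuous in time and $\iint L(\rho,j)<\infty$. The distance $W_m$ of [DNS, LM] is given, for any $\tau>0$, by
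$$
\frac{W_m(\rho,\rho')^p}{p\,\tau^{p-1}}=\inf\Big\{\int_0^\tau\!\!\int L:\ \text{paths on }[0,\tau]\text{ from }\rho\text{ to }\rho'\Big\}.
$$
Formally, (1) is the gradient flow of $\mathcal E$ for these distances. The minimizing movement scheme [JKO] is
$$
\rho^{n+1}\in\operatorname*{arg\,min}_{\rho\in\mathcal D^N}\Big\{\mathcal E(\rho)+\sum_i\frac{W_{m_i}(\rho_i^n,\rho_i)^p}{p\,\tau^{p-1}}\Big\}. \tag{2}
$$
We write $t_n=n\tau$ and $\bar\rho^\tau(t)=\rho^n$ for $t\in(t_{n-1},t_n]$.

Heinze, Pietschmann and Schmidtchen [HPS], building on [EPSS], introduced the analogue of (1) on graphs. They characterized its solutions by an energy–dissipation balance. In the continuum this balance does not select a solution. Every indicator function is a stationary weak solution with zero dissipation, whereas the entropy solution with the same datum generally moves [DFR]. The question is therefore whether the energy and the metric themselves select the entropy solution.

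### Previous results

- Otto [O] and Gigli–Otto [GO] obtained the entropy solution of the one-dimensional Burgers equation from a two-phase Wasserstein scheme. This is the case $d=1$, $p=2$, $m=r(1-r)$, $V$ linear and $K=0$. The proof in [GO] passes to the antiderivative, so it is one-dimensional.
- Di Francesco–Matthes [DM] proved a selection result for a class of equations with degenerate diffusion. The survey [DF] reviews the attempts to treat conservation laws as gradient flows.
- Fagioli–Tse [FT] constructed entropy solutions of (1) for $d=N=1$ and $p=2$ by particles, and proved the energy–dissipation balance. They note that "a general method to rigorously make sense of a scalar conservation law as a gradient flow is still missing".
- Di Marino–Portinale–Radici [DPR] approximated (2) by particles for $d=1$ and fixed $\tau$. They left the limit $\tau\to0$ open.
- The graph-to-local limit is known for linear mobility and $p=2$ [EHS, EHPS].

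Entropy solutions have also been constructed in several dimensions by nonvariational methods, for example in [PD, PR]. To my knowledge, convergence of (2) for the interaction system was open even for $d=1$. The standard theory does not apply. The energy is not expected to be geodesically semiconvex [CLSS], and the dissipation $\int m(\rho)|\nabla\Phi|^q$ is not weakly lower semicontinuous.

### Results

Call a kernel *admissible* if it is the sum of a $W^{1,1}$ function and a Lipschitz function, and its Hessian is the sum of a finite measure and a bounded function. Examples are $|x|$, Morse potentials, and $|x|^{-s}$ with $0<s<d-2$. We assume $\nabla V_i\in W^{1,\infty}$ and one of the following.

- **(A)** $p\le2$, and every $K_{ik}$ is admissible.
- **(B)** $p=2$, and every $K_{ik}$ is an admissible kernel plus a real multiple of the Newtonian potential.
- **(C)** $p>2$, and the $V_i,K_{ik}$ are smooth with all derivatives of positive order bounded.

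An *entropy* is a convex $\eta\in C^1([0,1])$. Define $F$ by $F'=\eta'm'$ and $F(0)=0$, and put $S=\eta'm-F$. For a test function $0\le\zeta\in C_c^1([0,\infty)\times\mathbb R^d)$ write
$$
\mathcal H(r,b)=\eta(r)\,\partial_t\zeta+F(r)\,b\cdot\nabla\zeta-S(r)\,\zeta\operatorname{div}b .
$$
Adding a constant to $F$ does not change $\int\mathcal H\,dx$. An *entropy solution* is a curve $\rho\in C([0,\infty);L^1)^N$ in $\mathcal D^N$, with constant masses and $\rho(0)=\rho^0$, such that
$$
\int\zeta(0)\,\eta(\rho_i^0)+\iint\mathcal H(\rho_i,b_i[\rho])\ge0\qquad\text{for all } i,\eta,\zeta. \tag{3}
$$

**Theorem 1 (selection).** *Let $\rho^0\in\mathcal D^N$. Minimizers in (2) exist. For any choice of minimizers, every sequence $\tau\to0$ has a subsequence along which*
$$\sup_{t\le T}\|\bar\rho^\tau(t)-\rho(t)\|_{L^1}\to0\qquad\text{for all }T,$$
*where $\rho$ is an entropy solution of (1). If all $K_{ik}=0$, the entropy solution is unique and the whole family converges.*

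We say that **(Q)** holds if $p=2$, $m_i\in C^2([0,1])$ and $m_i''<0$ on $[0,1]$.

**Theorem 2 (rate).** *Assume (Q). Let the $K_{ik}$ be admissible and Lipschitz, let the $\Delta V_i$ be Lipschitz, and let $\rho^0\in\mathcal D^N$ be BV with compact support. Then the entropy solution $\rho$ is unique, and for small $\tau$*
$$\sup_{t\le T}\|\bar\rho^\tau(t)-\rho(t)\|_{L^1}\le C_T\,\tau^{1/4}.$$

Theorem 3, in Section 7, is the corresponding graph-to-local limit. I do not claim that the exponent $1/4$ is optimal, or that entropy solutions are unique outside the stated cases.

### Idea of the proof

With the potential frozen, one step of (2) is a convex problem in space-time. Let $\psi$ be the Lagrange multiplier of the continuity equation. Formally, we define a second density $u$ by
$$\psi=(\tau-t)\,m'(u)\,|\nabla\Phi|^q/q .$$
Convexity then gives a local entropy inequality for $\eta(u)+\eta'(u)(\rho-u)$. Its dissipation controls $\rho-u$ with the large weight $1/(\tau-t)$. For $\eta=-m$ the boundary terms telescope over the steps, which forces $\rho-u\to0$.

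This is Proposition 3, the main new ingredient. Its proof needs no regularity of minimizers. It is a Kato-type argument, related in spirit to the $L^1$-contraction principle of [JKT].

The later sections adapt known tools: doubling of variables [Kr, Ku], measure-valued solutions [DiP], commutators [DL] and weak BV estimates [EGH]. Propagation of compactness under a Coulomb-type coupling goes back to [PD].

## 2. Preliminaries

Constants $C$ depend on $d,p,N$, the mobilities, the potentials and a bound on the masses. We drop the index $i$ when only one species is involved. Put $\Lambda=\max_i\|m_i'\|_\infty$, so that $m(r)\le\Lambda\min(r,1-r)$.

The function $L$ is convex and lower semicontinuous, and $L\ge c|j|^p$. Young's inequality gives
$$
|j|\le\kappa L(r,j)+\kappa^{1-q}m(r)\qquad(\kappa>0). \tag{4}
$$

Consider a path on $[0,\tau]$ starting in $\mathcal D$. Test the equation with $\exp(-|x|/R)$, use (4) and Gronwall's lemma, and let $R\to\infty$. This bounds the mass, and then $j\in L^1$ by (4). By truncation, the path stays in $\mathcal D$ and
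$$
\int\phi\,(\rho(t)-\rho(s))=\int_s^t\!\!\int j\cdot\nabla\phi\qquad\text{for all Lipschitz }\phi. \tag{5}
$$
In particular, mass is conserved. By (4),
$$
\iint L\le C\big(\tau+\|j\|_{L^1}\big)\quad\Longrightarrow\quad\iint L+\|j\|_{L^1}\le C'\tau. \tag{6}
$$

**Lemma 1.** *For $\rho\in\mathcal D^N$ and $x_0\in\mathbb R^d$,*
$$\|b_i[\rho]\|_\infty+\|\nabla b_i[\rho]\|_{L^q(B_1(x_0))}\le C.$$
*Moreover, there is a finite measure $\mu\ge0$ with the following property. If $\rho^\ell\rightharpoonup\rho$ weakly in $L^1$, then $\nabla\Phi_i[\rho^\ell]\to\nabla\Phi_i[\rho]$ pointwise, and*
$$
\Big(\big|\operatorname{div}b_i[\rho^\ell]-\operatorname{div}b_i[\rho]\big|-\mu*\sum_k|\rho_k^\ell-\rho_k|\Big)_+\to0\quad\text{in }L^1_{\rm loc}.
$$

*Proof.* In every case $\nabla K_{ik}\in L^1+L^\infty$. Hence $\xi=\nabla\Phi_i$ is bounded and converges pointwise.

In case (A), $\nabla^2\Phi_i$ is bounded and $\xi\mapsto|\xi|^{q-2}\xi$ is $C^1$. The contributions of the bounded parts of the Hessians converge pointwise and boundedly. Take for $\mu$ a multiple of the sum of the total variations of the measure parts.

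In case (B), the Hessian of the Newtonian contribution is bounded in $L^2$ by Plancherel's theorem. Its Laplacian adds a Dirac mass to $\mu$.

In case (C) we have $1<q<2$. We use a Taylor approximation argument in the style of Yomdin; see [GG] for sharp results. Fix an integer $k\ge2$ and $0<s\le1$. Let $g$ be a component of $\xi$ restricted to a segment of length $2$. Cut the segment into $O(s^{-1/k})$ intervals of length at most $s^{1/k}$.

On each interval, the Taylor polynomial $P$ of degree $k-1$ satisfies $|g-P|\le C_ks$ and $\int|g'-P'|\le C_ks$. Since $P$ has at most $k$ monotone pieces, that interval contributes at most $C_ks$ to $\int_{\{|g|\le s\}}|g'|$. By Fubini's theorem,
$$\int_{B_1(x_0)\cap\{|\xi|\le s\}}|\nabla\xi|\le C_k\,s^{1-1/k}.$$
Put $\alpha=(q-1)^2$, take $k>1/\alpha$, and sum over dyadic $s$. This gives
$$\int_{B_1(x_0)\cap\{\xi\ne0\}}|\xi|^{\alpha-1}|\nabla\xi|\le C.$$

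Now $\nabla\xi$ is bounded and vanishes a.e. on $\{\xi=0\}$, and $q(q-2)=\alpha-1$. Approximating $b$ by $-(|\xi|^2+\delta)^{(q-2)/2}\xi$, we obtain $|\nabla b|\le C|\xi|^{q-2}|\nabla\xi|$ and the $L^q$ bound. We also obtain
$$\int_{B_1(x_0)\cap\{|\xi|\le s\}}|\nabla b|\le Cs^{q-1-\alpha},$$
where the exponent is positive. Since $\xi^\ell\to\xi$ in $C^1_{\rm loc}$, it follows that $\nabla b^\ell\to\nabla b$ in $L^1_{\rm loc}$. So $\mu=0$ works. ∎

**Lemma 2.** *Problem (2) has a minimizer. For every minimizer and every $i$, there is a path from $\rho_i^n$ to $\rho_i^{n+1}$ that minimizes*
$$
I=\int_0^\tau\!\!\int\big(L(\rho,j)+j\cdot\xi\big),\qquad\xi=\nabla\Phi_i[\rho^{n+1}], \tag{7}
$$
*among all paths starting at $\rho_i^n$. It satisfies $\iint L+\|j\|_{L^1}\le C\tau$.*

*Proof.* For paths from $\rho^n$ to $\rho'$, (5) gives
$$\mathcal E(\rho')-\mathcal E(\rho^n)=\sum_i\iint j_i\cdot\nabla\Phi_i\big[\tfrac12(\rho^n+\rho')\big].$$
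By comparison with the constant path and (6), a minimizing sequence of paths has bounded action and bounded first moments. Its fluxes are bounded in $L^p$, and they are tight by (4). Along a weakly convergent subsequence the action is lower semicontinuous, and the displayed expression converges by Lemma 1. So minimizers exist. The same compactness gives optimal paths between given endpoints at finite distance.

Now take optimal paths to $\rho^{n+1}$. Replace the $i$-th path by its convex combination with another path from $\rho_i^n$, giving the latter weight $\theta$. The action is convex and $\mathcal E$ is quadratic, so letting $\theta\to0$ shows that the original path minimizes (7). Finally $I\le0$, so (6) applies. ∎

## 3. The entropy inequality for one step

Call an entropy *regular* if $\eta'=G\circ m'$ with $G$ Lipschitz, and put $[\eta]=\operatorname{Lip}G$. Since $m'$ is continuous and strictly decreasing, regular entropies are dense in the $C^1$ norm among all entropies. Under (Q), $[\eta]\le C\|\eta''\|_\infty$.

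A *bump* is a translate of a fixed $\chi\in C_c^\infty(B_2)$ with $1_{B_1}\le\chi\le1$.

**Proposition 3.** *There are constants $\tau_0,C,C_0$ and $C_\kappa$ for $0<\kappa<1$ with the following property. Let $\tau\le\tau_0$, let $(\rho,j)$ minimize (7), and put $b=-|\xi|^{q-2}\xi$. Then there is a Radon measure $E\ge0$ on $[0,\tau]\times\mathbb R^d$ such that*
$$
\Big[\int\zeta\,\eta(\rho)\Big]_0^\tau\le\int_0^\tau\!\!\int\mathcal H(\rho,b)+C\int\big(\|\eta'\|_\infty|\nabla_{t,x}\zeta|+[\eta]\,\zeta\big)\,dE \tag{8}
$$
*for all regular $\eta$ and all $0\le\zeta\in C_c^1([0,\tau]\times\mathbb R^d)$, and*
$$
\int\chi\,dE\le C\kappa\tau+C_\kappa\tau\,\Gamma,\qquad\Gamma:=C_0\tau+\Big[\int\chi\,m(\rho)\Big]_0^\tau, \tag{9}
$$
*for all bumps $\chi$ and all $\kappa$. Under (Q) one can take $C_\kappa=C/\kappa$.*

*Proof.* For $v\in\mathbb R$, let $U(v)$ be the maximizer of $m(r)-vr$ on $[0,1]$. Thus $U=(m')^{-1}$ on $[m'(1),m'(0)]$, with $U=1$ to the left of this interval and $U=0$ to the right. Put
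$$
h=\frac{|\xi|^q}{q}=\frac{|b|^p}{q},\qquad D(r,k)=L(r,k)+k\cdot\xi+h\,m(r),
$$
$$
\beta(r,v)=m(U(v))+v\,(r-U(v))-m(r).
$$
Then $D\ge0$ and $D(r,m(r)b)=0$. With $u=U(v)$ we have $(v-m'(u))(r-u)\ge0$, and therefore
$$
\beta(r,v)\ge m(u)+m'(u)(r-u)-m(r). \tag{10}
$$
The right side is continuous on $[0,1]^2$ and positive for $r\ne u$.

**Step 1: a perturbed problem.** Fix a large ball $\Omega$ and let $Q=(0,\tau)\times\Omega$. For $Z=(r,k,r^1)\in L^p(Q)\times L^p(Q)^d\times L^p(\Omega)$ set
$$
\langle Z,\psi\rangle=\int_Q(r\,\partial_t\psi+k\cdot\nabla\psi)-\int_\Omega r^1\psi(\tau).
$$
For $0\le\gamma\le\tau$ put $a=h+\gamma$ and
$$
I_\gamma(Z)=\int_Q\big(D(r,k)-a\,m(r)\big)-\gamma\int_\Omega a\,m(r^1),
$$
with $I_\gamma=\infty$ unless $r,r^1$ take values in $[0,1]$. The first integrand equals $L+k\cdot\xi-\gamma m$. So $I_\gamma$ is convex, lower semicontinuous and coercive.

Let $Z^0$ be the restriction of $(\rho,j,\rho(\tau))$. Call $Z$ *feasible* if $\langle Z-Z^0,\psi\rangle=0$ for all $\psi\in C^1(\overline Q)$. A feasible $Z$ with $I_0(Z)<\infty$, extended by $(\rho,j)$ outside $\Omega$, is a path starting at $\rho(0)$. Hence $Z^0$ minimizes $I_0$ among feasible points.

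It is the only minimizer. Indeed, $L$ must be affine a.e. on the segment between two minimizers $(r,k)$ and $(r',k')$. Where $r=r'$, this forces $k=k'$. Where $r\ne r'$, strict concavity of $m$ forces $k+k'=0$. Then $L$ vanishes at the midpoint, so $k=k'=0$. Thus the fluxes agree, and the constraint determines the densities.

For $\gamma>0$, let $Z^\gamma=(\rho^\gamma,j^\gamma,\rho^\gamma(\tau))$ be a feasible minimizer of $I_\gamma$. By uniqueness, $Z^\gamma\rightharpoonup Z^0$ as $\gamma\to0$. Put
$$M(Z)=\int_Qm(r)+\int_\Omega h\,m(r^1).$$
The inequalities $I_\gamma(Z^\gamma)\le I_\gamma(Z^0)$ and $I_0(Z^0)\le I_0(Z^\gamma)$ give $M(Z^\gamma)\ge M(Z^0)-O(\gamma)$. Both terms of $M$ are weakly upper semicontinuous, so $\int_Qm(\rho^\gamma)\to\int_Qm(\rho)$. By strict concavity,
$$
\rho^\gamma\to\rho\ \text{ in }L^1(Q),\qquad\rho^\gamma(\tau)\rightharpoonup\rho(\tau). \tag{11}
$$
For small $\gamma$ the extended path has $I\le\tau$. So (6) gives
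$$\int_Q\big(L(\rho^\gamma,j^\gamma)+|j^\gamma|\big)\le C\tau.$$

**Step 2: an approximate multiplier.** Fix such a $\gamma$, and let $\epsilon>0$. We claim that, for some smooth $\psi$, the point $Z^\gamma$ minimizes $I_\gamma(Z)-\langle Z-Z^0,\psi\rangle$ over *all* $Z$, up to an error $\epsilon$.

Enumerate the monomials in $(t,x)$ as $\psi_1,\psi_2,\dots$, and let $Z_n$ minimize
$$I_\gamma(Z)+\frac n2\sum_{l\le n}\langle Z-Z^0,\psi_l\rangle^2.$$
The $Z_n$ are bounded and their weak limit points are feasible. So $I_\gamma(Z_n)\ge I_\gamma(Z^\gamma)-\epsilon$ for large $n$. Put $\psi=-n\sum_{l\le n}\langle Z_n-Z^0,\psi_l\rangle\psi_l$. By convexity, $Z_n$ minimizes $I_\gamma(Z)-\langle Z-Z^0,\psi\rangle$, and the minimum is at least $I_\gamma(Z_n)$. This proves the claim.

The unconstrained functional can be minimized pointwise, and its pointwise minimizers are bounded and measurable. Let $g,g^1\ge0$ be the amounts by which its integrands on $Q$ and on $\Omega$, evaluated at $Z^\gamma$, exceed their pointwise minima. Then
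$$\int_Qg+\int_\Omega g^1\le\epsilon.$$

Until the final passage to the limit, we write $(\rho,j)$ for $(\rho^\gamma,j^\gamma)$. The symbol $o(1)$ refers to $\epsilon\to0$. Constants do not depend on $\tau,\Omega,\gamma,\epsilon$.

**Step 3: the differential inequality.** Define
$$
\sigma=\tau-t+\gamma,\qquad v=\frac{\psi}{\sigma a},\qquad u=U(v),\qquad w=j-m(u)\,b,
$$
$$
\hat w=a^{-1/p}|w|,\qquad R=\beta(\rho,v)+\frac{D(\rho,j)}a .
$$
By Lemma 1, $v$ is $C^1$ in time with values in $W^{1,q}(\Omega)\cap L^\infty(\Omega)$.

The $r^1$-dependent part of the terminal integrand is $\gamma a\,(v(\tau)r^1-m(r^1))$. Hence $g^1=\gamma a\,\beta(\rho(\tau),v(\tau))$, and (10) gives
$$
\|\rho(\tau)-u(\tau)\|_{L^1(\Omega)}=o(1). \tag{12}
$$

In $Q$, compare $(\rho,j)$ pointwise with $(u,m(u)b)$. This gives
$$
(\rho-u)\,\partial_t\psi+w\cdot\nabla\psi\ge D(\rho,j)+a\,\big(m(u)-m(\rho)\big)-g .
$$
Insert $\partial_t\psi=\sigma a\,\partial_tv-av$ and $\nabla\psi=\sigma a\nabla v+\sigma v\nabla a$. Since $h=|b|^p/q$, we have $|\nabla a|\le Ca^{1/q}|\nabla b|$. Dividing by $\sigma a$ yields
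$$
(\rho-u)\,\partial_tv+w\cdot\nabla v\ \ge\ \frac R\sigma-C|v|\,\hat w\,|\nabla b|-\frac g{\gamma^2}. \tag{13}
$$

Let $G:\mathbb R\to\mathbb R$ be Lipschitz and nonincreasing, with $G'=0$ outside $[-\Lambda-1,\Lambda+1]$. Let $\eta'=G\circ m'$, and define functions of $v$ by
$$P=UG-\eta(U),\qquad S^*=m(U)\,G-F(U).$$
We have $G=\eta'(U)$ on the support of the measure $dU$. The Stieltjes product rule therefore shows that $P$ and $S^*$ are Lipschitz, with $P'=UG'$ and $(S^*)'=m(U)G'$. Put
$$
\eta^*=\rho\,G(v)-P(v)=\eta(u)+G(v)(\rho-u),
$$
$$
F^*=j\,G(v)-S^*(v)\,b=F(u)\,b+G(v)\,w .
$$
Since $j\in L^p$ and $\nabla v\in L^q$, we may test the continuity equation with $\zeta G(v)$. The chain rule gives
$$
\partial_t\eta^*+\operatorname{div}F^*+S^*(v)\operatorname{div}b=G'(v)\big[(\rho-u)\,\partial_tv+w\cdot\nabla v\big].
$$

The number $G(v)$ is a subgradient at $u$ of $\eta$ on $[0,1]$. So $\eta^*\le\eta(\rho)$ at $t=0$. At $t=\tau$ we use (12). Since $G'\le0$ and $\sigma\le2\tau$, inequality (13) gives, for $0\le\zeta\in C^1_c([0,\tau]\times\Omega)$,
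$$
\begin{aligned}
\Big[\int\zeta\eta(\rho)\Big]_0^\tau+\frac1{2\tau}\int_Q\zeta\,|G'(v)|\,R\ \le{}&\int_Q\big(\eta^*\partial_t\zeta+F^*\cdot\nabla\zeta-\zeta S^*(v)\operatorname{div}b\big)\\
&+C\int_Q\zeta\,|G'(v)|\,\hat w\,|\nabla b|+o(1).
\end{aligned}\tag{14}
$$

**Step 4: coercivity of $R$.** Put $\Delta=\hat w+|\rho-u|+|m'(\rho)-m'(u)|$. We claim that
$$
\Delta^p\le\kappa+C_\kappa R\quad\text{for all }\kappa>0,\qquad\text{and}\qquad\Delta^2\le CR\quad\text{under (Q)}. \tag{15}
$$
For the last two terms of $\Delta$, this follows from (10) by compactness, or by Taylor's formula under (Q).

For $\hat w$, write $j=m(\rho)y$. Then
$$D(\rho,j)=m(\rho)\,d(y,b),\qquad d(y,b)=\frac{|y|^p}p-|b|^{p-2}b\cdot y+\frac{|b|^p}q.$$
The function $d$ is continuous, $p$-homogeneous, and positive for $y\ne b$. Compactness of the unit sphere gives $|y-b|^p\le\kappa|b|^p+C_\kappa d(y,b)$. For $p=2$ we simply have $|y-b|^2=2d$. The claim follows from
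$$w=m(\rho)(y-b)+\big(m(\rho)-m(u)\big)b,\qquad|b|^p\le qa.$$

**Step 5: two special choices of $G$.** Let $\chi$ be a bump supported in $\Omega$. Let $A=\{|v|\le\Lambda+1\}\subset Q$, and let $T_s$ denote truncation at $\pm s$. By (15),
$$\hat w|\nabla b|\le C\big(1+R+|\nabla b|^q\big).$$
In both applications of (14) below, the terms containing $F^*$ and $S^*$ are at most $C\tau$, by Step 1 and Lemma 1.

First take $G=-T_{\Lambda+1}$, $\eta=-m$ and $\zeta=\chi$. We get
$$
\Big(\frac1{2\tau}-C\Big)\int_A\chi R\le\Big[\int\chi\,m(\rho)\Big]_0^\tau+C\tau+o(1).
$$
Let $\Gamma$ be as in (9), for the perturbed path. For $\tau_0$ small and $C_0$ large we conclude that
$$
\Gamma\ge\tau,\qquad\int_A\chi R\le4\tau\Gamma+o(1). \tag{16}
$$

Next take $G=T_\Lambda-T_{\Lambda+1}$, $\eta=0$ and $\zeta=\chi\,t/\tau$. Then $\eta^*\le0$ everywhere, and $\eta^*=-|\rho-u|$ on $Q\setminus A$. Hence
$$
\int_{Q\setminus A}\chi\,|\rho-u|\le C\tau\Big(\tau+\int_A\chi R\Big)+o(1)\le C\tau\Gamma+o(1). \tag{17}
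$$

**Step 6: conclusion.** Define the density
$$
E=|\rho-u|+|w|+|\nabla b|\,\big(|m'(\rho)-m'(u)|+1_A\hat w\big).
$$
On $A$, Young's inequality and (15) give
$$E\le C(1+|\nabla b|)\,\Delta\le\kappa\,(1+|\nabla b|^q)+C_\kappa R.$$
Off $A$ we have $u\in\{0,1\}$, so $w=j$ and $m(\rho)\le\Lambda|\rho-u|$. By (4) and the uniform continuity of $m'$,
$$E\le\kappa\,\big(1+L(\rho,j)+|\nabla b|^q\big)+C_\kappa|\rho-u|.$$
Under (Q), both bounds hold with $C_\kappa=C/\kappa$. Together with (16) and (17), they prove (9) up to $o(1)$.

Given a regular entropy, extend its function $G$ by constants outside $[m'(1),m'(0)]$. Then $G(v)=\eta'(u)$, $S^*(v)=S^*(m'(u))$ and $S(\rho)=S^*(m'(\rho))$. Therefore
$$
|\eta^*-\eta(\rho)|+|F^*-F(\rho)b|\le C\|\eta'\|_\infty E,
$$
$$
\big(|S^*(v)-S(\rho)|+|G'(v)|\,\hat w\big)\,|\nabla b|\le C[\eta]\,E.
$$
So (14) gives (8) up to $o(1)$.

Finally let $\epsilon\to0$, then $\gamma\to0$, then $\Omega\uparrow\mathbb R^d$. At each stage, (9) bounds $E$ locally away from $\partial\Omega$, and we pass to a weak-$*$ limit of measures. In the limit $\gamma\to0$ we use (11), the weak lower semicontinuity of $\int\zeta\eta(\rho(\tau))$, and the weak upper semicontinuity of $\int\chi\,m(\rho(\tau))$. ∎

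## 4. Strong compactness

Let $\eta_\delta(s)=\sqrt{s^2+\delta^2}-\delta$. To the entropy $\eta_\delta(\cdot-k)$ we associate
$$
F_\delta(r,k)=\int_k^r\eta_\delta'(l-k)\,m'(l)\,dl,\qquad S_\delta(r,k)=\eta_\delta'(r-k)\,m(r)-F_\delta(r,k).
$$
As $\delta\to0$, these converge boundedly to $F_0=\operatorname{sgn}(r-k)(m(r)-m(k))$ and $S_0=\operatorname{sgn}(r-k)\,m(k)$. Let $\theta_\delta$ be a mollifier supported in $(0,\delta)$.

**Lemma 4.** *Let $b$ be bounded with $\nabla b\in L^1_{\rm loc}([0,\infty)\times\mathbb R^d)$, and let $0\le f\in L^\infty_tL^1_x$. Let $\nu,\tilde\nu$ be Young measures on $[0,1]$ with barycentres in $L^\infty_tL^1_x$. Suppose that both satisfy*
$$
\int\zeta(0)\,\eta(\rho^0)+\iint\langle\nu,\mathcal H(\cdot,b)\rangle\ge-\|\eta'\|_\infty\iint\zeta f\qquad\text{for all }\eta,\zeta. \tag{18}
$$
*Then, for a.e. $t$,*
$$\int\langle\nu_{t,x}\otimes\tilde\nu_{t,x},|r-k|\rangle\,dx\le2\int_0^t\!\!\int f.$$
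*If moreover $f=0$ and $\nu=\delta_\rho$ with $\rho$ weakly continuous in time, then $\rho\in C([0,\infty);L^1_{\rm loc})$.*

*Proof.* Apply (18) with $\eta=r^2$ and $\eta=\pm r$, and with test functions $\chi(x)(1-t/\delta)_+$ for arbitrary $0\le\chi\in C_c^1$. This shows that
$$\frac1\delta\int_0^\delta\langle\tilde\nu_{t,\cdot},|k-\rho^0|^2\rangle\,dt\to0\quad\text{in }L^1_{\rm loc}.$$
By dominated convergence, (18) also holds for the entropies $|r-k|$.

Write $\langle\!\langle\cdot\rangle\!\rangle$ for integration against $\nu_{t,x}(dr)\,\tilde\nu_{t,y}(dk)$. Test the inequalities for $\nu_{t,x}$ and $\tilde\nu_{s,y}$ with $\varphi(t,x,y)\theta_\delta(s-t)$. Integrate each in the remaining variables, add them, and let $\delta\to0$. We have $S_0(r,k)+S_0(k,r)=-F_0(r,k)$ and $|S_0(k,r)|\le\Lambda r$. So, in distributions and with initial value $|\rho^0(x)-\rho^0(y)|$,
$$
\begin{aligned}
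&\partial_t\langle\!\langle|r-k|\rangle\!\rangle+\operatorname{div}_x\big(\langle\!\langle F_0\rangle\!\rangle b(x)\big)+\operatorname{div}_y\big(\langle\!\langle F_0\rangle\!\rangle b(y)\big)\\
&\quad\le\langle\!\langle F_0\rangle\!\rangle\operatorname{div}b(x)+\Lambda\langle\!\langle r\rangle\!\rangle\,|\operatorname{div}b(x)-\operatorname{div}b(y)|+f(x)+f(y).
\end{aligned}\tag{19}
$$

Test (19) with $\zeta(t,x)\varrho_\epsilon(x-y)$, where $\varrho$ is a standard mollifier, and put $y=x-\epsilon z$. The only delicate term is
$$
\iiint\zeta\,\langle\!\langle F_0\rangle\!\rangle\Big[\nabla\varrho(z)\cdot\frac{b(x)-b(x-\epsilon z)}\epsilon+\varrho(z)\operatorname{div}b(x)\Big]\,dz\,dx\,dt .
$$
The bracket converges in $L^1_{\rm loc}$ to $\nabla\varrho(z)\cdot(\nabla b)z+\varrho(z)\operatorname{div}b$, whose $z$-integral is zero. The factor $\langle\!\langle F_0\rangle\!\rangle$ converges boundedly and locally in measure to its value at $y=x$, as one sees by approximating $F_0$ uniformly by polynomials. So the term tends to zero.

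On the diagonal $y=x$ we thus obtain
$$\partial_t\langle\!\langle|r-k|\rangle\!\rangle+\operatorname{div}\big(\langle\!\langle F_0\rangle\!\rangle b\big)\le2f,$$
with zero initial value. Since $|F_0|\le\Lambda(r+k)$, we may integrate over $\mathbb R^d$. This proves the first claim.

For the second claim take $\tilde\nu=\nu=\delta_\rho$. Now $\langle\!\langle F_0\rangle\!\rangle\to0$ locally in measure, so all flux and source terms tend to zero in $L^1$. Hence, for every bump $\chi$,
$$\iint\chi(x)\,\varrho_\epsilon(x-y)\,|\rho(t,x)-\rho(t,y)|\to0$$
uniformly for a.e. $t\le T$. By weak lower semicontinuity this holds uniformly for all $t\le T$. So $\rho$ is a locally uniform limit of the curves $\varrho_\epsilon*\rho$, which are continuous in $L^1_{\rm loc}$. ∎

**Proposition 5.** *Let $\rho^\ell,\bar\rho^\ell:[0,\infty)\to\mathcal D^N$ have first moments bounded uniformly in $\ell$ on bounded time intervals, and let $\rho^\ell(0)\to\rho^0$ in $L^1$. Suppose that for all $i$, all Lipschitz $\phi$, all $\zeta$, and all $\eta$ in a $C^1$-dense set of entropies:*

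- *(a) $\big|\int\phi\,(\rho_i^\ell(t)-\bar\rho_i^\ell(s))\big|\le C\operatorname{Lip}(\phi)\,(|t-s|+\delta_\ell)$, where $\delta_\ell\to0$;*
- *(b) $\liminf_\ell\big(\int\zeta(0)\eta(\rho_i^0)+\iint\mathcal H(\rho_i^\ell,b_i[\bar\rho^\ell])\big)\ge0$;*
- *(c) $\limsup_\ell\iint\zeta\,\big(\eta(\bar\rho_i^\ell)-\eta(\rho_i^\ell)\big)\le0$.*

*Then, along a subsequence, $\rho^\ell$ and $\bar\rho^\ell$ converge in $L^1((0,T)\times\mathbb R^d)$, for every $T$, to an entropy solution $\rho$. Moreover, $\bar\rho^\ell(s_\ell)\rightharpoonup\rho(s)$ weakly in $L^1$ whenever $s_\ell\to s$.*

*Proof.* By (a), tightness and the Arzelà–Ascoli theorem, the two sequences have a common weak limit $\rho$ in the last-stated sense, along a subsequence. It is weakly continuous and has constant masses. By density and Lemma 1, (b) and (c) hold for all entropies.

Pass to Young measures $\nu^i$ and $\bar\nu^i$ generated by $\rho_i^\ell$ and $\bar\rho_i^\ell$. Both have barycentre $\rho_i$. By (c), a.e. we have $\langle\bar\nu^i,|r-k|\rangle\le\langle\nu^i,|r-k|\rangle$ for all $k$. So the weak-$*$ limit of $\sum_i|\bar\rho_i^\ell-\rho_i|$ is at most
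$$\Theta:=\sum_i\langle\nu^i,|r-\rho_i|\rangle\le2\sum_i\rho_i .$$

In (b), replace $b_i[\bar\rho^\ell]$ by $b_i[\rho]$, using Lemma 1 and $|S|\le2\Lambda\|\eta'\|_\infty$. We find that $\nu^i$ satisfies (18) with $b=b_i[\rho]$ and $f=2\Lambda\,\mu*\Theta$. Jensen's inequality and Lemma 4 with $\tilde\nu=\nu=\nu^i$ give
$$\int\Theta(t)\le C\int_0^t\!\!\int\Theta.$$
Hence $\Theta=0$, and all the Young measures are Dirac masses. So the convergence is strong, $f=0$, and (3) holds. Continuity in $L^1$ follows from Lemma 4 and tightness. ∎

## 5. Proof of Theorem 1

Concatenate the paths of Lemma 2 into a curve $\rho^\tau$, and the measures of Proposition 3 into a measure $E^\tau$. When we sum (9) over the steps, the terms $[\int\chi\,m(\rho)]$ telescope. Thus
$$
\sup_{x_0}E^\tau\big([0,T]\times B_1(x_0)\big)\le C_T\,(\kappa+C_\kappa\tau)\qquad\text{for all }\kappa\in(0,1). \tag{20}
$$
So the left side tends to zero with $\tau$. Under (Q), it is at most $C_T\sqrt\tau$.

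We apply Proposition 5 to $\rho^\tau$ and $\bar\rho^\tau$. The moment bounds and (a) follow from (5) and Lemma 2. Summing (8) over the steps and using (20) gives (b).

For (c), apply (8) on $[t_n,t_{n+1}]$ with the test function $\zeta\cdot(t-t_n)/\tau$, and multiply by $\tau$:
$$
\tau\int\zeta(t_{n+1})\,\eta(\rho^{n+1})\le\int_{t_n}^{t_{n+1}}\!\!\int\zeta\,\eta(\rho^\tau)+C_{\zeta,\eta}\Big(\tau^2+E^\tau\big(\operatorname{supp}\zeta\cap\{t_n\le t\le t_{n+1}\}\big)\Big).
$$
Summing over $n$ gives (c). So a subsequence converges to an entropy solution $\rho$.

Since $\rho$ is continuous in $L^1$, uniform convergence follows once we show that $\rho^\tau(t_n)\to\rho(s)$ strongly whenever $t_n=n(\tau)\tau\to s$. We already know that this convergence holds weakly.

Sum (8) up to $t_n$ with $\eta=-m$ and $\zeta=\chi(x)\vartheta(t)$, where $\chi$ is a bump. If $s=0$, take $\vartheta=1$. If $s>0$, let $\vartheta$ increase from $0$ to $1$ on $[s-2\delta,s-\delta]$. Letting $\tau\to0$ and then $\delta\to0$, we get
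$$\liminf\int\chi\,m(\rho^\tau(t_n))\ge\int\chi\,m(\rho(s)).$$
Strict concavity and tightness give strong convergence.

If all $K_{ik}=0$, then $b$ does not depend on $\rho$, and uniqueness follows from Lemma 4 with $f=0$. ∎

## 6. Proof of Theorem 2

Here constants may also depend on $T$ and $\rho^0$. The fields $b_i[\rho]$ are uniformly Lipschitz. The assumptions on the potentials give
$$
\begin{gathered}
\|b[\rho]-b[\rho']\|_\infty\le C\|\rho-\rho'\|_1,\\
\int\omega(x)\,\big|\operatorname{div}b[\rho](x)-\operatorname{div}b[\rho'](x-z)\big|\,dx\le C\big(|z|+\|\rho-\rho'(\cdot-z)\|_1\big),
\end{gathered}\tag{21}
$$
for every weight $0\le\omega\le1$ with $\|\omega\|_1\le C$.

In the spirit of [BJ], we use the mollifier $\varrho(z)=c(1+|z|^2)^{-(d+2)/2}$. It has finite first moment and satisfies
$$
(\epsilon+|z|)\,|\nabla\varrho_\epsilon(z)|\le C\varrho_\epsilon(z). \tag{22}
$$
The test functions below are justified by cutting them off at infinity.

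**Regularity of entropy solutions.** Let $\tilde\rho$ be any entropy solution and $\tilde b=b[\tilde\rho]$. We have $|m(\tilde\rho)\tilde b|\le C\tilde\rho$. Testing the equation with nondecreasing functions of $|x|-Ct$ shows that $\tilde\rho$ is supported in a fixed ball for $t\le T+2$.

Put $X(t)=\sum_i\iint\varrho_\epsilon(x-y)|\tilde\rho_i(t,x)-\tilde\rho_i(t,y)|$. Test (19) with $\varrho_\epsilon(x-y)$, and use (22) and (21) with $\omega=\tilde\rho_i$. This gives
$$X(t)\le C\epsilon+C\int_0^tX,$$
so $X\le C\epsilon$. By (22), $\|\nabla\varrho_\epsilon*\tilde\rho(t)\|_1\le C$. Thus $\tilde\rho(t)$ is bounded in BV. Using the equation, for $s,t\le T+2$,
$$
\|\tilde\rho(s,\cdot-z)-\tilde\rho(t)\|_1\le C\,(|z|+|s-t|). \tag{23}
$$

**Comparison with the scheme.** Let $\epsilon=\tau^{1/4}$ and $\omega(x)=\exp(-\sqrt{1+|x|^2})$. Abbreviate $r=\rho_i^\tau(t,x)$, $k=\tilde\rho_i(s,y)$ and $b=b_i[\bar\rho^\tau]$. Define
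$$
Y(t)=\|\rho^\tau(t)-\tilde\rho(t)\|_1,\qquad\bar Y(t)=\|\bar\rho^\tau(t)-\tilde\rho(t)\|_1,
$$
$$
J(t)=\sum_i\iiint\omega(x)\,\varrho_\epsilon(x-y)\,\theta_\epsilon(s-t)\,\eta_\epsilon(r-k)\,dx\,dy\,ds .
$$
The masses agree, so $Y=2\sum_i\int(\tilde\rho_i-\rho_i^\tau)_+$. The integrand is supported in a fixed ball. By (23),
$$Y\le C(J+\epsilon),\qquad J(0)\le C\epsilon.$$

Use the test function $e^{-\lambda t}\omega(x)\varrho_\epsilon(x-y)\theta_\epsilon(s-t)$ and the entropy $\eta_\epsilon(r-k)$, both in (8), summed up to $t_n$, and in (3) for $\tilde\rho$. Integrate in the remaining variables and add. Since $[\eta_\epsilon]\le C/\epsilon$, (20) bounds the terms containing $E^\tau$ by $C_\lambda\sqrt\tau/\epsilon=C_\lambda\epsilon$. We obtain
$$
e^{-\lambda t_n}J(t_n)+\lambda\int_0^{t_n}e^{-\lambda t}J\,dt\le C_\lambda\epsilon+\sum_i\int_0^{t_n}e^{-\lambda t}\iiint\theta_\epsilon\,(A_1+A_2+A_3+A_4)\,dt,
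$$
where
$$
\begin{aligned}
A_1&=\varrho_\epsilon\,F_\epsilon(r,k)\,b(t,x)\cdot\nabla\omega,\\
A_2&=\omega\,\nabla\varrho_\epsilon\cdot\big[F_\epsilon(r,k)\,\tilde b(s,x)-F_\epsilon(k,r)\,\tilde b(s,y)\big],\\
A_3&=\omega\,\nabla\varrho_\epsilon\cdot\big(b(t,x)-\tilde b(s,x)\big)\,F_\epsilon(r,k),\\
A_4&=-\omega\,\varrho_\epsilon\,\big[S_\epsilon(r,k)\operatorname{div}b(t,x)+S_\epsilon(k,r)\operatorname{div}\tilde b(s,y)\big].
\end{aligned}
$$

Directly from the definitions,
$$|F_\epsilon|\le\Lambda|r-k|,\qquad|\partial_kF_\epsilon|\le\Lambda,\qquad|S_\epsilon(r,k)+S_\epsilon(k,r)|\le3\Lambda|r-k|.$$
An integration by parts gives
$$
F_\epsilon(r,k)-F_\epsilon(k,r)=\int_k^r\big[\eta_\epsilon(r-k)-\eta_\epsilon(l-k)-\eta_\epsilon(r-l)\big]\,m''(l)\,dl=O(\epsilon|r-k|).
$$
With (22), these bounds yield
$$
|A_1|+|A_2|+|A_4|\le C\,\omega\varrho_\epsilon\,\big(|r-k|+|\operatorname{div}b(t,x)-\operatorname{div}\tilde b(s,y)|\big).
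$$
In $A_3$ we integrate by parts in $y$. The BV bound gives
$$\Big|\iint A_3\,dx\,dy\Big|\le C\|b(t)-\tilde b(s)\|_\infty.$$

By (21) and (23), the triple integral is at most $C(Y+\bar Y+\epsilon)$, with $C$ independent of $\lambda$. Fix $\lambda$ large enough to absorb $Y$ on the left. Since $\bar Y\le Y(t_l)+C\tau$ on $(t_{l-1},t_l]$, we arrive at
$$Y(t_n)\le C\epsilon+C\tau\sum_{l\le n}Y(t_l).$$
The discrete Gronwall lemma and (23) give the stated bound. It holds for every entropy solution $\tilde\rho$, so the entropy solution is unique. ∎

## 7. The limit of upwind gradient flows on graphs

Let $p\le2$, and let $V_i,K_{ik}\in C^3$ have bounded derivatives of orders one to three.

**The graph.** Let $\pi=\pi_\varepsilon:\mathbb R^d\to\mathbb R^d$ be measurable with $\sup_x|\pi x-x|=o(\varepsilon^2)$. The vertex measure is the image of Lebesgue measure under $\pi$. For example, $\pi$ may be the identity or the nearest-point map of a point cloud. We identify functions on the vertices with their compositions with $\pi$.

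The edge weights are $\varepsilon^{-d-q}\vartheta((x-y)/\varepsilon)$. Here $\vartheta\ge0$ is radial, Lipschitz and compactly supported, with $\int\vartheta(z)(z_1)_+^q\,dz=1$.

**The mobilities.** Let $\mathsf m_i:[0,1]^2\to[0,\infty)$ be Lipschitz, nondecreasing in the first variable and nonincreasing in the second. Assume
$$\mathsf m_i(0,s)=\mathsf m_i(r,1)=0,\qquad\mathsf m_i(r,r)=m_i(r).$$
Examples are $r(1-s)$ and the concave function $r(1-s)/(r+1-s)$.

The gradient flow for the upwind action of [HPS] is
$$
\partial_t\rho_i(x)=\int\big[c_i(y,x)\,\mathsf m_i(\rho_i(y),\rho_i(x))-c_i(x,y)\,\mathsf m_i(\rho_i(x),\rho_i(y))\big]\,dy, \tag{24}
$$
where, with $\Phi_i^\varepsilon=\Phi_i[\pi_\#\rho]$,
$$c_i(x,y)=\varepsilon^{-d-q}\,\vartheta\Big(\frac{\pi x-\pi y}\varepsilon\Big)\big(\Phi_i^\varepsilon(\pi x)-\Phi_i^\varepsilon(\pi y)\big)_+^{q-1}.$$

**Theorem 3.** *Let $\rho^\varepsilon$ be $\mathcal D^N$-valued solutions of (24) whose initial data have bounded first moments and converge to $\rho^0$ in $L^1$. Then every sequence $\varepsilon\to0$ has a subsequence along which $\rho^\varepsilon$ converges in $L^1((0,T)\times\mathbb R^d)$, for all $T$, to an entropy solution of (1). If the hypotheses of Theorem 2 also hold, the graph flows and the scheme (2) converge to the same limit.*

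*Proof.* Let $b=b[\rho^\varepsilon]$. We first show that, uniformly in $(t,x)$,
$$
\begin{gathered}
\int c(x,y)\,dy\le\frac C\varepsilon,\qquad\int c(x,y)\,(y-x)\,dy=b+o(1),\\
\int\big(c(x,y)-c(y,x)\big)\,dy=\operatorname{div}b+o(1).
\end{gathered}\tag{25}
$$
Since $q\ge2$, replacing $\pi$ by the identity changes $c$ by at most $o(\varepsilon^{-d})1_{|x-y|\le C\varepsilon}$. So we may assume $\pi=\mathrm{id}$.

Put $\phi(s)=|s|^{q-2}s$, which is odd and $C^1$. The normalization of $\vartheta$ gives
$$b=-\tfrac12\int\vartheta(z)\,\phi(\nabla\Phi\cdot z)\,z\,dz.$$
The first two claims follow on substituting $y=x+\varepsilon z$. The third integral equals
$$
-\frac1\varepsilon\int\vartheta\,\phi\Big(\nabla\Phi\cdot z+\frac\varepsilon2\,z\cdot\nabla^2\Phi\,z+O(\varepsilon^2)\Big)dz=-\frac12\int\vartheta\,\phi'(\nabla\Phi\cdot z)\,z\cdot\nabla^2\Phi\,z\,dz+o(1),
$$
and this is $\operatorname{div}b+o(1)$. So (25) holds.

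We apply Proposition 5 with both sequences equal to $\rho^\varepsilon$. Condition (c) is trivial. Condition (a) and the moment bounds follow from (25) and $\mathsf m(r,s)\le Cr$.

To prove (b), take a $C^2$ entropy and put
$$D_\eta(r,s)=\int_r^s\eta''(k)\,\big(m(k)-\mathsf m(r,s)\big)\,dk.$$
The monotonicity of $\mathsf m$ gives $D_\eta\ge0$. Write $r=\rho^\varepsilon(x)$ and $s=\rho^\varepsilon(y)$. Since $S'=\eta''m$,
$$
\begin{aligned}
\mathsf m(r,s)\big[\zeta(y)\eta'(s)-\zeta(x)\eta'(r)\big]={}&\zeta(y)S(s)-\zeta(x)S(r)-\zeta(x)D_\eta(r,s)\\
&+\big(\zeta(y)-\zeta(x)\big)\big[\mathsf m(r,s)\eta'(s)-S(s)\big].
\end{aligned}
$$
The last bracket is $F(r)+O(|r-s|)$. Multiply by $c(x,y)$, integrate, and use (24) and (25):
$$
\int\zeta(0)\eta(\rho^0)+\iint\mathcal H(\rho^\varepsilon,b)\ge\iiint c\,\zeta\,D_\eta-C_{\zeta,\eta}\,\varepsilon\iiint_{(t,x)\in\Sigma}c\,|r-s|-o(1). \tag{26}
$$
Here $\Sigma$ is a compact neighbourhood of $\operatorname{supp}\zeta$.

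By (25), the middle term on the right is bounded. Apply (26) with $\eta=r^2$ and a test function equal to one on $\Sigma$. This gives $\iiint_\Sigma c\,D_{r^2}\le C_\Sigma$.

Since $m$ is not constant on any interval, $D_{r^2}(r,s)>0$ for $r\ne s$. Hence $|r-s|\le\kappa+C_\kappa D_{r^2}$ for every $\kappa>0$. The middle term on the right of (26) is therefore $O(\kappa+C_\kappa\varepsilon)$. Letting $\varepsilon\to0$ and then $\kappa\to0$ proves (b). The last assertion follows from the uniqueness in Theorem 2. ∎
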